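\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{abctheorem}{Theorem}
\renewcommand{\theabctheorem}{\Alph{abctheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\FPacking}{\textsc{$\F$-Packing}\xspace}
\newcommand{\FTest}{\textsc{$\F$-Subgraph Test}\xspace}
\newcommand{\LongPath}{\textsc{Long Path}\xspace}
\newcommand{\containment}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}\xspace}

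\title{Short proofs of the dichotomies for easy-to-find subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a hereditary class of graphs. Jansen and Marx characterized the classes for which finding a pattern $H\in\F$ as a subgraph has a polynomial Turing kernel, and those for which packing disjoint copies of $H$ has a polynomial kernel. We give one short proof of both theorems, at full strength. It consists of
\begin{itemize}
\item one marking procedure, which treats small components and thin bipartite components alike,
\item one reduction from exact cover, which replaces six separate constructions, and
\item one structural lemma, whose proof deletes longest paths and then inspects large classes of twins.
\end{itemize}
Deleting longest paths also gives the hardness half of their third dichotomy, for randomized polynomial time, in a few lines.
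\end{abstract}

\section{Introduction}

How hard it is to find a pattern graph $H$ inside a host graph $G$ depends on the shape of the pattern. To study this dependence, fix a class $\F$ of graphs. In \FTest we are given $G$ and $H\in\F$, and must decide whether $G$ has a subgraph, not necessarily induced, that is isomorphic to $H$. In \FPacking we are also given an integer $t$ and ask for $t$ vertex-disjoint such subgraphs. The parameter $k$ is the number of vertices in a solution, that is, $|V(H)|$ and $t|V(H)|$, respectively. All classes in this paper are \emph{hereditary}: with every graph they contain its induced subgraphs.

\textbf{Kernels and Turing kernels.} A \emph{polynomial kernel} converts an instance, in polynomial time, into an equivalent instance of size $k^{O(1)}$. A \emph{polynomial Turing kernel} solves the instance in polynomial time with the help of an oracle for instances of size $k^{O(1)}$. Polynomial kernels can be ruled out unless \containment~\cite{BDFH,FS}. Against Turing kernels, the standard evidence is hardness for W[1] or for the class WK[1] of Hermelin et al.~\cite{HKSWW}. Jansen and Marx~\cite{JM} also accept a reduction from \LongPath, the problem of finding a path of length $k$.

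For a single fixed pattern, packing has a polynomial kernel by the Sunflower Lemma~\cite{ER}. The best exponent has been studied by Dell and Marx~\cite{DM} and recently by Koana and Kumabe~\cite{KK}. For a class of patterns, the question is whether one exponent serves all members.

\textbf{Our results.} We give new proofs of the three dichotomies of Jansen and Marx. The properties that appear in them are defined in Section~\ref{sec:properties}.

\begin{restatable}[\cite{JM}]{abctheorem}{restateA}\label{thm:A}
For a hereditary class $\F$ that is small/thin, \FPacking has a polynomial kernel. For every other hereditary class, the problem is \textup{WK[1]}-hard, \textup{W[1]}-hard, or \LongPath-hard, and a polynomial kernel for it would imply \containment.
\end{restatable}

\begin{restatable}[\cite{JM}]{abctheorem}{restateB}\label{thm:B}
For a hereditary class $\F$ that is matching-splittable, \FTest has a randomized polynomial-time algorithm. For every other hereditary class, the problem is \textup{NP}-hard.
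\end{restatable}

\begin{restatable}[\cite{JM}]{abctheorem}{restateC}\label{thm:C}
For a hereditary class $\F$ that is splittable, \FTest has a polynomial Turing kernel. For every other hereditary class, the problem is \textup{WK[1]}-hard, \textup{W[1]}-hard, or \LongPath-hard.
\end{restatable}

Our main subject is Theorem~\ref{thm:C}, together with its companion Theorem~\ref{thm:A}. Their original proofs fill Sections~5--7 of~\cite{JM}, and we know of no other proof. We use no result of that paper. The facts we take from elsewhere are listed in Section~\ref{sec:complexity}, and the original proofs need all of them as well. We do not revisit the examples on many-one kernels in Section~8 of~\cite{JM}, which are not part of the dichotomies.

\textbf{Our techniques.} We keep the plan of~\cite{JM}: an algorithm for the easy classes, a list of families that the other classes cannot avoid, and hardness for this list. Each of the three parts becomes simpler.

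The algorithm of~\cite{JM} uses sunflowers for small components and a separate recursion, with four cases, for thin bipartite components. We place pattern vertices one at a time and treat each connected component of the \emph{unplaced} part of the pattern on its own. Then one search tree handles everything, and its correctness follows from an extremal choice of the solution. Two ideas here come from~\cite{JM}: a thin component can be moved into a large biclique, and progress can be measured by counting placed neighbors.

For hardness, Jansen and Marx isolate seven concrete families and analyze six reductions. Our host graph comes with a homomorphism to a fixed graph $J$, so a copy of the pattern yields a homomorphism from $J$ to itself. Parity then excludes the unintended copies. We need only the standard fact that homomorphisms map walks to walks of the same length (see~\cite{HN}). The exception is the subdivided star, for which we keep the short count of~\cite{JM}. The use of one gadget per set and the padding of sets by intervals also come from that paper.

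The reduction works for \emph{every} connected nonbipartite graph in which one vertex is replaced by many twins. This removes the analysis in~\cite{JM} of how a vertex of high degree can attach to a shortest odd cycle. The arguments on depth-first search trees are replaced by repeated deletion of longest paths, a folklore way to bound treedepth. As in~\cite{JM}, we find a small vertex cover and group the other vertices by their neighborhoods. Unavoidable induced subgraphs of connected graphs without a small vertex cover were also studied by Choi et al.~\cite{CFKP}.

\section{Outline}

This section gives the definitions and states the three results from which Theorems~\ref{thm:A} and~\ref{thm:C} follow.

\subsection{Characterizing properties}\label{sec:properties}

We identify an induced subgraph with its vertex set. Let $C$ be a connected induced subgraph of $H$, and let $N(C)$ be the set of vertices outside $C$ that have a neighbor in $C$. We call $C$ \emph{$b$-thin} if it is bipartite and one of its sides has at most $b$ vertices. A vertex $v\in C$ is \emph{exceptional} unless $v$ and all its neighbors in $C$ are adjacent to every vertex of $N(C)$.

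\begin{definition}[\cite{JM}]
A set $S\subseteq V(H)$ is an \emph{$(a,b,c,d)$-split} of $H$ if $|S|\le c$ and every component of $H-S$
\begin{enumerate}[(1)]
\item has at most $a$ vertices or is $b$-thin, and
\item has at most $d$ exceptional vertices.
\end{enumerate}
A class is \emph{splittable} if, for some constants $a,b,c,d$, all its members have an $(a,b,c,d)$-split.
\end{definition}

A class is \emph{small/thin} if, for some constants $a,b$, every component of every member has at most $a$ vertices or is $b$-thin. Equivalently, the empty set is an $(a,b,0,0)$-split of every member. A class is \emph{matching-splittable} if, for some constant $c$, every member $H$ has a set $S$ of at most $c$ vertices such that no component of $H-S$ has more than two vertices.

\subsection{Algorithms}

Once the image of a split is fixed, the procedure of Section~\ref{sec:marking} marks $k^{O(1)}$ vertices of $G$ that contain a solution with this image, if there is one. This gives both upper bounds.

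\begin{restatable}{theorem}{restateupper}\label{thm:upper}
If $\F$ is small/thin, then \FPacking has a polynomial kernel. If $\F$ is splittable, then \FTest has a polynomial Turing kernel.
\end{restatable}

\subsection{Hard families}

Paths, cliques, and balanced bicliques $K_{n,n}$ are known to be hard patterns. Call a hereditary class \emph{shallow} if it omits at least one path, at least one clique, and at least one balanced biclique. Within shallow classes, all hard patterns come from a single construction.

\begin{definition}
A \emph{template} is a connected graph $J$ with a distinguished vertex $x$, and possibly a second distinguished vertex $x'$ or $z$, of one of the following kinds:
\begin{enumerate}[(T1)]
\item $J$ is any connected nonbipartite graph, and $x$ is any vertex;
\item $J$ is a path of odd length at least three, with ends $x$ and $x'$;
\item $J$ is the three-vertex path $y\,x\,x'$;
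\item $J$ is a path on at least three vertices with an end $z$, and $x$ is any other vertex.
\end{enumerate}
Templates of kind (T4) are \emph{rooted}, with \emph{root} $z$.

To form $J(n)$, take $n$ copies of $J$ and, for each vertex other than $x$ and $x'$, merge its $n$ copies into one. The $n$ copies of $x$ are the \emph{ports} of $J(n)$. To form $J(n,t)$, take $t$ disjoint copies of $J(n)$ and, if $J$ is rooted, merge their roots.
\end{definition}

Thus for (T3) the graph $J(n)$ is a star with every edge subdivided once. For the other kinds it arises from $J$ by replacing $x$, and $x'$ if present, by $n$ nonadjacent twins. In the terminology of~\cite{JM}, kind (T1) covers fountains, long fountains, and opera houses, kind (T2) gives 2-brooms, and kind (T4) covers subdivided trees and diamond fans.

\begin{restatable}{theorem}{restatestructure}\label{thm:structure}
Let $\F$ be a shallow class.
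\begin{enumerate}[(1)]
\item If $\F$ is not small/thin, then some unrooted template $J$ has $J(n)\in\F$ for all $n$.
\item If $\F$ is not splittable, then some template $J$ has $J(n,t)\in\F$ for all $n$ and $t$.
\end{enumerate}
\end{restatable}

\subsection{Hardness proofs}

Every template gives a hard problem, by the same reduction.

\begin{restatable}{theorem}{restatelower}\label{thm:lower}
For every fixed template $J$, it is \textup{WK[1]}-hard to decide, given $G$, $n$, and $t$, whether $J(n,t)$ is a subgraph of $G$. The parameter is the number of vertices of $J(n,t)$.
\end{restatable}

\section{Preliminaries}

\subsection{Complexity}\label{sec:complexity}

A \emph{polynomial-parameter transformation} is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. Both WK[1]-hardness and \LongPath-hardness refer to these reductions. We use the following known facts.

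\begin{enumerate}[(F1)]
\item \textsc{Exact Set Cover} asks whether a given family $\A$ of subsets of a universe $V$ has a subfamily that partitions $V$. With parameter $|V|$ it is WK[1]-hard. No WK[1]-hard problem has a polynomial kernel unless \containment~\cite{HKSWW}.
\item Finding a path, a clique, or a balanced biclique of a given size is NP-hard~\cite{GJ}. For cliques~\cite{DF} and bicliques~\cite{Lin} it is also W[1]-hard, with the size as parameter.
\item Suppose that any number of instances of an NP-hard problem, all asking for the same solution size $k$, can be combined in polynomial time into one instance of a problem $Q$ that expresses their OR and has parameter $k^{O(1)}$. Here $k$ is at most the size of each instance. Then $Q$ has no polynomial kernel unless \containment~\cite{BDFH,BJK,FS}.
\item Finding $t$ disjoint triangles is NP-hard, and so is finding $t$ disjoint copies of the three-vertex path $P_3$~\cite{KH}.
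\item In randomized polynomial time one can decide whether a graph with some edges colored red has a perfect matching with a prescribed number of red edges~\cite{MVV}.
\end{enumerate}

\subsection{Graphs}

Graphs are finite and simple, and $t\cdot H$ is the disjoint union of $t$ copies of $H$. A \emph{homomorphism} is a map between vertex sets that sends edges to edges. A \emph{partial model} of $H$ in $G$ with domain $P\subseteq V(H)$ is an injective homomorphism from $H[P]$ to $G$. It is a \emph{model} if $P=V(H)$. Paths are not required to be induced unless we say so.

\subsection{Graphs without long paths}

The first lemma is due to Galvin, Rival, and Sands~\cite{GRS}; see also~\cite{ALR}. It is used as a black box in~\cite{JM}. We recall the classical argument for completeness.

\begin{lemma}\label{lem:shallow}
For every shallow class $\F$ there is an $h$ such that no member of $\F$ has a path on $h$ vertices.
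\end{lemma}
\begin{proof}
Let $\F$ omit the path on $\ell$ vertices. Applying Ramsey's theorem to both sides of a large biclique subgraph gives a large clique or a large induced biclique. So there is an $r$ such that no member of $\F$ has a $K_{r,r}$ subgraph.

Let $v_1\dots v_h$ be a path in a member of $\F$. For $i<j$, let $P_{ij}$ be a shortest $v_i$--$v_j$ path along which the indices increase. It is induced, so it has fewer than $\ell$ vertices. Color each quadruple $i<j<i'<j'$ by a pair $(\alpha,\beta)$ such that the $\alpha$th vertex of $P_{ij}$ is adjacent to the $\beta$th vertex of $P_{i'j'}$, or by $0$ if there is no such pair. If $h$ is large, then Ramsey's theorem gives indices $i_1<\dots<i_{4r+\ell}$ whose quadruples all have the same color. Put $R_s=P_{i_si_{s+1}}$.

If the color is $(\alpha,\beta)$, then the $\alpha$th vertices of $R_1,R_3,\dots,R_{2r-1}$ and the $\beta$th vertices of $R_{2r+1},R_{2r+3},\dots,R_{4r-1}$ form a $K_{r,r}$. If it is $0$, then only consecutive paths $R_s$ meet or are joined by an edge. In the connected graph induced by all of them, a shortest path from the first vertex to the last then has at least $\ell$ vertices. Both outcomes are impossible.
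\end{proof}

The second lemma supplies every deletion set in this paper.

\begin{lemma}\label{lem:peel}
Let $H$ have no path on $h$ vertices, and let some of its connected induced subgraphs be called \emph{bad}. Suppose that for every $S\subseteq V(H)$, at most $m(|S|+1)$ components of $H-S$ are bad. Then there is a set $S$ of at most $(hm+1)^h$ vertices such that no component of $H-S$ is bad.
\end{lemma}
\begin{proof}
Start with $S=\emptyset$. In each round, add to $S$ a longest path of every bad component of $H-S$. This multiplies $|S|+1$ by at most $hm+1$, and it leaves the other components as they are. Any two longest paths of a connected graph meet, since otherwise the longer half of each, together with a path joining them, would be longer. Hence every round decreases the maximum number of vertices on a path within a bad component. After $h$ rounds no bad component is left.
\end{proof}

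\section{Polynomial time versus NP-hardness}

As a first application of Lemma~\ref{lem:peel} we prove the easiest of the three dichotomies. The algorithm is that of~\cite{JM}, and only the lower bound is argued differently. Later sections do not depend on this one.

\restateB*
\begin{proof}[Proof of Theorem~\ref{thm:B}]
\textbf{Upper bound.} We may assume $|V(H)|\le|V(G)|$. Find the deletion set $S$ by brute force, and try every partial model $\psi$ with domain $S$. Two components of $H-S$ have the same \emph{type} if some isomorphism between them preserves neighborhoods in $S$. Number the boundedly many types $1,2,\dots$, let $n_i$ be the number of components of type $i$, and let $s=\sum_i n_i$.

Form a multigraph $G'$ with two vertices $v,v^*$ for each $v\in V(G)\setminus\psi(S)$. Whenever $\psi$ can be extended by mapping a component of type $i$ onto $\{v,w\}$ or onto $\{v\}$, add the edge $vw$ or $vv^*$, respectively, with weight $(s+1)^i$. Expansions in base $s+1$ are unique. So $\psi$ extends to a model exactly if $G'$ has a matching with $s$ edges and weight $\sum_i n_i(s+1)^i$. Add $|V(G')|-2s$ vertices, joined to all old vertices by edges of weight zero, so that we are looking for a perfect matching of this weight. Finally, replace each edge of weight $\omega$ by a path with $2\omega+3$ edges, color $\omega$ of its odd-numbered edges red, and apply (F5).

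\textbf{Lower bound.} By (F2) and (F4), the problem is NP-hard unless $\F$ omits a clique, a balanced biclique, and both $q\cdot K_3$ and $q\cdot P_3$ for some $q$. In that case $\F$ also omits a long path, so Lemma~\ref{lem:shallow} applies. Call a connected graph bad if it has at least three vertices. Such a graph has an induced $K_3$ or $P_3$. Hence $H-S$ has fewer than $2q$ bad components, for all $H\in\F$ and all $S$. By Lemma~\ref{lem:peel}, the class $\F$ is matching-splittable.
\end{proof}

\section{Computing a representative set}\label{sec:marking}

The following lemma is all that we need for the kernels.

\begin{lemma}\label{lem:marking}
Fix $a,b,c,d$ with $b\ge1$, and let $r=a+b+d+b^2$. Suppose we are given $G$, a graph $H$ on $k$ vertices, an $(a,b,c,d)$-split $S$ of $H$, and a partial model $\psi_0$ with domain $S$. In polynomial time we can compute a set $X$ of $O(k^{3r+2})$ vertices such that, if $\psi_0$ extends to a model of $H$ in $G$, then it extends to one in $G[X]$.
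\end{lemma}
\begin{proof}
We first choose a \emph{core} in each component $C$ of $H-S$. If $|C|\le a$, then the core is all of $C$. Otherwise it consists of a side $A_C$ of size at most $b$, together with the exceptional vertices. So each core has at most $a+b+d$ vertices. The remaining vertices of $C$ are \emph{outer}. An outer vertex is not exceptional, and its neighbors in $C$ lie in $A_C$.

\textbf{The algorithm.} For a partial model $\psi$ with domain $P\supseteq S$, let $M(\psi)$ consist of $\psi(P)$ and the following vertices.
\begin{enumerate}[(M1)]
\item For each component $D$ of $H-P$, greedily collect extensions of $\psi$ to $P\cup D$ under which the images of $D$ are pairwise disjoint. Stop when there are $k$ of them or no further one exists. Take all these images.
\item For each nonempty $T\subseteq P$, take $k$ common neighbors of $\psi(T)$, or all of them if there are fewer.
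\end{enumerate}
Build a search tree whose nodes are partial models. The root is $\psi_0$. The children of a node $\psi$ of depth less than $r$ are all partial models that extend $\psi$ by one vertex, with image in $M(\psi)$. Output the union $X$ of the sets $M(\psi)$ over all nodes.

\textbf{Size and running time.} Each node has $|M(\psi)|\le k+k^2+2^{c+r}k=O(k^2)$, and hence $O(k^3)$ children. So there are $O(k^{3r})$ nodes and $|X|=O(k^{3r+2})$. To find the next extension in (M1), delete the images of $D$ collected so far and try all images for the boundedly many core vertices in $D$. The other vertices of $D$ are pairwise nonadjacent, and all their neighbors are now placed. Choosing distinct suitable images for them is a bipartite matching problem.

\textbf{Correctness.} Among the models extending $\psi_0$, let $\phi$ be one that maps as many vertices as possible into $X$. Suppose that $\phi(w)\notin X$ for some $w$, and let $C$ be the component of $H-S$ containing $w$. The next two claims concern any set $P$ for which the restriction $\phi|_P$ is a node of the tree. Note that $w\notin P$.

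\begin{claim}\label{cl:hit}
The component $D$ of $H-P$ that contains $w$ has a vertex $u$ with $\phi(u)\in M(\phi|_P)$.
\end{claim}
\begin{claimproof}
Otherwise $\phi(D)$ is disjoint from all images of $D$ collected in (M1), so the greedy process stopped only after collecting $k$ of them. One of these avoids $\phi(V(H)\setminus D)$, which has fewer than $k$ vertices. Use the corresponding extension on $D$, and $\phi$ elsewhere. Since $N(D)\subseteq P$, this is a model extending $\psi_0$. It maps all of $D$ into $X$, contrary to the choice of $\phi$.
\end{claimproof}

\begin{claim}\label{cl:biclique}
If $y\in C$ has $b$ outer neighbors in $P$, then $\phi(y)\in M(\phi|_P)$.
\end{claim}
\begin{claimproof}
Let $R$ be a set of $b$ such neighbors, and let $T=R\cup N(C)\subseteq P$. The vertices of $R$ are not exceptional, so they and $y$ are adjacent to all of $N(C)$. In particular, $\phi(y)$ is a common neighbor of $\phi(T)$. If (M2) did not take $\phi(y)$, then it took $k$ other common neighbors. Among them is a set $W$ of $|C|$ vertices outside $\phi(V(H)\setminus C)$.

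Now $\phi(R)$ and $W$ are the sides of a biclique in $G[X]$, and all its vertices are adjacent to all of $\phi(N(C))$. Change $\phi$ on $C$ by mapping $A_C$ injectively into $\phi(R)$ and $C\setminus A_C$ injectively into $W$. The result is a model extending $\psi_0$ that maps all of $C$ into $X$, again contrary to the choice of $\phi$.
\end{claimproof}

Starting from $P=S$, we walk down the tree by adding one vertex to $P$ at a time.
\begin{itemize}
\item If some core vertex in $C\setminus P$ has its image in $M(\phi|_P)$, then add it.
\item Otherwise add the vertex $u\in D$ of Claim~\ref{cl:hit}, which must be outer. As $u\ne w$ and $D$ is connected, $u$ has a neighbor $y\in D$. This $y$ belongs to $A_C\setminus P$, so $\phi(y)\notin M(\phi|_P)$. By Claim~\ref{cl:biclique}, it had fewer than $b$ outer neighbors in $P$, and now it gains one. Charge the step to $y$.
\end{itemize}
There are at most $a+b+d$ steps of the first sort. There are at most $b^2$ of the second, since each vertex of $A_C$ is charged at most $b$ times. So at most $r$ steps can be made. On the other hand, a step can be made from every node, and each of the first $r$ steps leads to a node. This gives $r+1$ steps, a contradiction. Hence $\phi$ is a model in $G[X]$.
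\end{proof}

\section{Kernelization complexity of packing and subgraph testing}

We now prove the three results of the outline and then combine them.

\subsection{Upper bounds}

\restateupper*
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may increase $b$, so assume $b\ge1$. Let $\F$ be small/thin and let $(G,H,t)$ be an instance of \FPacking. If $k>|V(G)|$, then the instance is already small. Otherwise apply Lemma~\ref{lem:marking} to the pattern $t\cdot H$ with $S=\emptyset$, and output $(G[X],H,t)$.

Let $\F$ be splittable and let $(G,H)$ be an instance of \FTest. Find a split $S$ by trying all sets of at most $c$ vertices. For each of the at most $|V(G)|^c$ partial models with domain $S$, compute the set $X$ of Lemma~\ref{lem:marking} and ask the oracle about $(G[X],H)$. The instance is positive exactly if one of the answers is.
\end{proof}

\subsection{Lower bounds}

\restatelower*
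\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $j=|V(J)|$. We reduce from an instance $(V,\A)$ of \textsc{Exact Set Cover}, where we may assume that $t:=|V|\ge2$.

\textbf{The set system.} Take an ordered pool of $t^2-t$ new elements. Form all sets $A\cup I$, where $A\in\A\cup\{\emptyset\}$ and $I$ is an interval of $t-|A|$ pool elements. These are sets of size $t$ in a universe of size $t^2$. Any $t$ disjoint ones partition the universe, and so yield an exact cover of $V$. Conversely, pad an exact cover with empty sets until it has $t$ members. The numbers $t-|A|$ then add up to $t^2-t$, so we can cut the pool into intervals of these lengths and obtain $t$ disjoint sets.

Now replace every element by $2j+1$ clones. We get a family $\E$ of sets of size $n:=(2j+1)t$ in a universe $U$ of size $tn$. It has $t$ pairwise disjoint members exactly if $(V,\A)$ is positive, and
\begin{equation}\label{eq:overlap}
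\text{any two members of $\E$ that intersect share more than $2j$ elements.}
\end{equation}

\textbf{The graphs.} Start with the independent set $U$. For each $E\in\E$, add a copy $J_E$ of $J(n)$ whose ports are the elements of $E$ and whose other vertices are new. If $J$ is rooted, then merge all roots into one vertex $z$. Call the result $G_0$. Sending each vertex to the vertex of $J$ that it copies defines a homomorphism $\pi\colon G_0\to J$ with $\pi^{-1}(x)=U$.

If $J$ is unrooted, then output $G=G_0$ and $H=J(n,t)$. If $J$ is rooted, then obtain $G$ by adding $|U|$ \emph{spare} copies of $J(n)$, which share only the root $z$ with $G_0$ and with each other, and output $G$ and $H=J(n,t+|U|)$. The construction takes polynomial time, and $|V(H)|$ is polynomial in $t$.

If $\E$ has $t$ disjoint members, then their graphs $J_E$, together with any spare copies, form a copy of $H$. For the converse, assume that $H$ has a model in $G$.

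\begin{claim}\label{cl:root}
There is a model of $J(n,t)$ in $G_0$ that maps the root, if there is one, to $z$.
\end{claim}
\begin{claimproof}
Only the rooted case needs proof. Call the copies of the connected graph $J(n)-z$ \emph{blades}. The pattern $H$ has more than $|U|+1$ blades, so one of them is mapped into a component of $G-(U\cup\{z\})$. Only the spare blades are large enough, and so it is mapped onto a spare blade. The only neighbor of that blade is $z$, which must therefore be the image of the root of $H$. Each spare blade is a component of $G-z$ with room for just one blade of $H$. Hence at least $t$ blades are mapped into $G_0$.
\end{claimproof}

\begin{claim}\label{cl:faithful}
Let $\phi$ be a model of $J(n)$ in $G_0$ that maps the root, if there is one, to $z$.
\begin{enumerate}[(a)]
\item For kinds \textup{(T1)}, \textup{(T2)}, and \textup{(T4)}, the image of $\phi$ contains all but at most $j$ elements of some $E\in\E$.
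\item For kind \textup{(T3)}, the image contains some $E\in\E$, or it contains more than $n$ elements of $U$.
\end{enumerate}
\end{claim}
\begin{claimproof}
(a) It suffices to find a vertex $v$ of degree at least $n$ in $J(n)$ such that $\phi(v)$ is not in $U$, is not the root, and has at most $j$ neighbors outside $U$. Indeed, $\phi(v)$ then lies in a single $J_E$, and at least $n-j$ neighbors of $v$ are mapped into $E$. Regard $J$ as one of the $n$ copies that make up $J(n)$. Then $\pi\circ\phi$ restricts to a homomorphism $f\colon J\to J$.

\emph{Kind (T1).} Every vertex outside $U$ has fewer than $j$ neighbors outside $U$. So we need only a neighbor $v$ of $x$ with $f(v)\ne x$. As $J$ is connected and nonbipartite, it has an odd closed walk through $x$. Let $x,y,\dots,y',x$ be a shortest one. If $f(y)=f(y')=x$, then $f$ maps $y,\dots,y'$ to an odd closed walk through $x$ that is shorter by two. Hence one of $y,y'$ can serve as $v$.

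\emph{Kind (T2).} The neighbor of $x$ and the neighbor of $x'$ both have degree more than $n$ in $J(n)$, and they are at odd distance. So $f$ maps one of them, $v$, to the side of the bipartite graph $J$ that contains $x'$. Then $\phi(v)$ is neither in $U$ nor adjacent to a copy of $x'$, and so it has at most two neighbors outside $U$.

\emph{Kind (T4).} Let $v\ne z$ be a neighbor of $x$. Since $f(z)=z$, the map $f$ preserves both sides of the path $J$, and so $f(v)\ne x$. Also $\phi(v)\ne z$, as $\phi$ is injective. Hence $\phi(v)$ has at most two neighbors outside $U$.

(b) The copies of $x'$ have degree one in $G_0$, so neither the center $y$ nor a port is mapped to one of them. If $\phi(y)$ is the center of some $J_E$, then the ports are mapped onto $E$. Otherwise $\phi(y)\in U$. Then the ports are mapped to centers, and the $n$ leaves to $n$ further elements of $U$.
\end{claimproof}

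Apply Claim~\ref{cl:faithful} to the $t$ copies of $J(n)$ in the model of Claim~\ref{cl:root}. Their images are disjoint within $U$. For kind (T3), each image contains at least $n$ of the $tn$ elements of $U$, so none contains more than $n$. Thus, for all kinds, the $i$th image misses at most $j$ elements of some $E_i\in\E$. If $E_i$ and $E_{i'}$ intersected for some $i\ne i'$, then by~\eqref{eq:overlap} one of their common elements would lie in both images. So $E_1,\dots,E_t$ are pairwise disjoint. The theorem follows by (F1).
\end{proof}

\subsection{Combinatorial characterizations}

Fix integers $h\ge4$ and $q\ge1$, and let $\J_h$ be the finite set of templates with at most $h$ vertices, up to isomorphism. Let $C$ be a connected induced subgraph of $H$. A copy of $J$ or of $J(q)$ \emph{sits in} $C$ if it is an induced subgraph of $H$, its root (if any) is in $N(C)$, and all its other vertices are in $C$. We call $C$ \emph{obstructed} if a copy of $J(q)$ sits in $C$ for some $J\in\J_h$.

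\begin{lemma}\label{lem:component}
For all $h,q,c$ there is a $p$ with the following property. Let $H$ have no path on $h$ vertices, and let $C$ be a connected induced subgraph that is not obstructed and has $|N(C)|\le c$. Then $C$ has at most $p$ vertices or is $p$-thin, and it has at most $p$ exceptional vertices.
\end{lemma}
\begin{proof}
We start by finding a small vertex cover.

\begin{claim}
The graph $C$ has a vertex cover of size at most $\kappa:=(hq+1)^h$.
\end{claim}
\begin{claimproof}
Call a connected induced subgraph of $C$ bad if it has an edge. By Lemma~\ref{lem:peel}, it suffices to show that $C-T$ has at most $q(|T|+1)$ bad components for every $T\subseteq C$. Suppose it has more. As $C$ is connected, some $y\in T$ has neighbors in $q+1$ of them. In the $i$th of these, choose an edge $x_ix'_i$ such that $x_i$ is adjacent to $y$.

If no $x'_i$ is adjacent to $y$, then $y$ and $q$ of these edges induce $J(q)$ for the template (T3). If, say, $x'_1$ is adjacent to $y$, then $y,x_1,x'_1,x_2,\dots,x_{q+1}$ induce $J(q)$, where $J$ is a triangle with a pendant vertex $x$, a template of kind (T1). In both cases $C$ is obstructed.
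\end{claimproof}

Group the vertices of $C$ outside this cover by their neighborhoods in $H$. There are at most $2^{\kappa+c}$ groups. Call a vertex \emph{heavy} if it belongs to a group of size at least $q+h$. Heavy vertices are pairwise nonadjacent, and at most $p:=\kappa+(q+h)2^{\kappa+c}$ vertices of $C$ are not heavy. If there is no heavy vertex, then we are done, so assume there is one.

\emph{No copy of a template $J\in\J_h$ sits in $C$ with $x$, and $x'$ if present, heavy.} For kind (T3) this holds because $x$ and $x'$ are adjacent. For the other kinds, we could add $q-1$ unused vertices from the group of $x$, and likewise from the different group of $x'$. This would give a copy of $J(q)$ that sits in $C$.

We apply this observation three times. The vertex set of each template below is traversed by a path, so it has fewer than $h$ vertices.
\begin{itemize}
\item \emph{$C$ is bipartite.} Otherwise an odd cycle and a shortest path to it in $C$ from a heavy vertex $x$ induce a template of kind (T1).
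\item \emph{All heavy vertices are on the same side.} Otherwise a shortest path in $C$ between heavy vertices $x,x'$ on opposite sides is a template of kind (T2).
\item \emph{No heavy vertex $x$ is exceptional.} Let $z\in N(C)$. If $z$ is not adjacent to $x$, then a shortest $z$--$x$ path in $H[C\cup\{z\}]$ is a template of kind (T4). If $z$ is adjacent to $x$ but not to some neighbor $y\in C$ of $x$, then the path $z\,x\,y$ is a template of kind (T4).
\end{itemize}
By the first two items $C$ is $p$-thin, and by the third it has at most $p$ exceptional vertices.
\end{proof}

\restatestructure*
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $h\ge4$ from Lemma~\ref{lem:shallow}. We prove both parts by contraposition, using that $J(n,t)$ is an induced subgraph of $J(n',t')$ whenever $n\le n'$ and $t\le t'$.

(1) Suppose there is no such template. Since $\J_h$ is finite and $\F$ is hereditary, there is a $q$ with $J(q)\notin\F$ for all unrooted $J\in\J_h$. A component $C$ of a graph in $\F$ has $N(C)=\emptyset$, so it is not obstructed. By Lemma~\ref{lem:component} with $c=0$, the class $\F$ is small/thin.

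(2) In the same way we get a $q$ with $J(q,q)\notin\F$ for all $J\in\J_h$. Let $H\in\F$ and $S\subseteq V(H)$. For each obstructed component of $H-S$, choose a copy of some $J(q)$ that sits in it. Record the template $J$ and, if it is rooted, the vertex of $S$ that serves as the root. If $q$ components had the same record, then their copies would together induce $J(q,q)$. So at most $m(|S|+1)$ components of $H-S$ are obstructed, where $m=q|\J_h|$.

By Lemma~\ref{lem:peel}, there is a set $S$ of at most $c:=(hm+1)^h$ vertices such that no component of $H-S$ is obstructed. By Lemma~\ref{lem:component}, this set is a $(p,p,c,p)$-split of $H$. Neither $c$ nor $p$ depends on $H$, so $\F$ is splittable.
\end{proof}

\subsection{Proofs of the kernelization dichotomies}

\restateC*
\begin{proof}[Proof of Theorem~\ref{thm:C}]
The Turing kernel is given by Theorem~\ref{thm:upper}. Suppose that $\F$ is not splittable. If $\F$ contains all paths, then the problem includes \LongPath. If it contains all cliques or all balanced bicliques, then the problem is W[1]-hard by (F2). Otherwise $\F$ is shallow. By Theorem~\ref{thm:structure}(2) it contains all graphs $J(n,t)$ for some template $J$, and Theorem~\ref{thm:lower} gives WK[1]-hardness.
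\end{proof}

\restateA*
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The kernel is given by Theorem~\ref{thm:upper}. Suppose that $\F$ is not small/thin. If $\F$ is not shallow, then already the case $t=1$ includes one of the three problems in (F2), so it is \LongPath-hard or W[1]-hard. The patterns of these problems are connected, so the disjoint union of host graphs expresses the OR of instances with the same pattern. By (F3), a polynomial kernel would imply \containment.

If $\F$ is shallow, then by Theorem~\ref{thm:structure}(1) it contains all graphs $J(n)$ for some unrooted template $J$. Here $J(n,t)=t\cdot J(n)$, so finding $J(n,t)$ in $G$ is the instance $(G,J(n),t)$ of \FPacking, with the same parameter. The problem is WK[1]-hard by Theorem~\ref{thm:lower}, and by (F1) a polynomial kernel would imply \containment.
\end{proof}

\end{document}
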